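\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bQ{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\one{{\mathbf 1}}
\def\CH{\operatorname{CH}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Gr{\operatorname{Gr}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Ind{\operatorname{Ind}}
\def\go{{\rm go}}
\def\sect#1{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\medskip}
\def\num#1{\par\medskip\noindent{\bf #1}\ }
\def\Pf{\par\medskip\noindent{\it Proof.}\ }

\begin{document}
\title{On the Cycle Map of Higher Chow Groups into Mixed Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
According to Beilinson [4], the higher Chow groups of a smooth variety should be extension groups in a category of motivic sheaves. M.~Saito [19] proposed candidates for this category. He starts from a theory $\cM$ of $\bQ$-mixed sheaves over a field $k\subset\bC$, such as mixed Hodge Modules or systems of realizations. He keeps only the objects of geometric origin, and constructs cycle maps
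$$
cl_n:\CH^p(X,n)_{\bQ}\to
\Ext^{2p-n}_{D^b\cM(X)^{\go}}(\bQ_X^{\cM},\bQ_X^{\cM}(p)).
\leqno(0.1)
$$
His main result [19, (8.9)] says that $cl_0$ is surjective under the {\it Hodge type conjecture}, i.e., if the $\cM$-Hodge cycles on all smooth projective varieties over $k$ are algebraic. The kernel and the case $n>0$ are left open there, with the suggestion that the injectivity of $cl_0$ is linked to the surjectivity of $cl_1$.

In this paper we find the exact condition for surjectivity, for every $n$ and every $\cM$. We show that {\it the following are equivalent} (see (5.1)):

\smallskip\noindent
(a) $cl_n$ is surjective for all smooth quasi-projective varieties and all $p$.

\smallskip\noindent
(b) The Hodge type conjecture holds, and $cl_m$ is injective for smooth projective varieties and $m<n$.

\smallskip\noindent
(c) The Hodge type conjecture holds, and so does the following for $m<n$. Let $Y$ be smooth projective, let $z\in\CH^q(Y,m)_{\bQ}$ have trivial cohomology class and trivial Abel--Jacobi invariant, and let $\pi$ be a self-correspondence of $Y$ of degree zero which kills $H^j(Y)$ for $j\le 2q-m-2$. Then some power of $\pi$ kills $z$.

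\smallskip\noindent
Moreover, {\it under these conditions the kernel of $cl_n$ on a smooth projective variety is spanned by the images under correspondences of the cycles $\pi^{2q}z$, with $(Y,z,\pi)$ as in {\rm (c)} for $m=n$.}

For $n=0$ the conditions on $m$ are empty. We then recover Saito's theorem by a different proof, and his hypothesis gives in addition the kernel, hence a presentation of the extension group by cycles. The case $n=1$ confirms his suggestion in a precise form: $cl_0$ is always bijective if and only if $cl_1$ is always surjective. Condition (c) involves only $\Hom$ and $\Ext^1$, so it does not see the restriction to geometric origin. For Hodge Modules it concerns the kernel of the cycle map to Deligne cohomology, and is a weak form of the Bloch--Beilinson conjecture.

We also prove that the injectivity of $cl_0$ for open varieties forces the standard conjectures. So the Hodge type conjecture disappears from the statement when all Hodge cycles are motivated [1], as happens for Nori motives. In that case, with no hypothesis and for each $n\ge0$, {\it $cl_n$ is injective for all smooth quasi-projective varieties if and only if $cl_{n+1}$ is surjective for all of them} (see (5.2)). These results are equivalences between open conjectures. We prove neither the Hodge type conjecture nor the nilpotence in (c).

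A relation between Abel--Jacobi kernels and surjectivity for open varieties was found by Jannsen [15, \S 9] for $n=1$, and was developed by de Jeu and Lewis [10]. Over $\overline{\bQ}$, M.~Saito [20] deduced a surjectivity statement for all $n$ from the Hodge conjecture and the injectivity of the Deligne cycle maps. The target in these statements is the group of Hodge classes $\Hom(\bQ,H^{2p-n}(X)(p))$, and they say nothing about the extension groups of geometric origin in (0.1). For Nori motives, Tubach [22] proved that all the $cl_n$ are bijective if the motivic $t$-structure exists over all fields of characteristic zero. Hanamura [12] derived that $t$-structure from the standard conjectures, Murre's conjectures and a vanishing conjecture in all degrees. Here $\cM$ is arbitrary, only the degrees $m<n$ are used, and the conditions are necessary as well as sufficient. Our generators of the kernel resemble those of S.~Saito's filtration [21].

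The proof uses the algebra which represents the target of (0.1) in Voevodsky's category, as in [3] [22], and Bondarko's weights [8]. We show that, in the first degree where surjectivity could fail, every element of the cokernel is divisible by a homologically trivial correspondence. A Nakayama type argument then kills the cokernel.

In \S 1, we express the cycle maps through a realization functor. In \S 2, we study the representing algebra. In \S 3, we treat the cokernel and the kernel for Chow motives. In \S 4, we use open varieties to get the converse implications. In \S 5, we prove the results stated above.

\sect{\S 1. Realizations}

\num{1.1.}
Chow groups and motives have rational coefficients, and smooth varieties are assumed quasi-projective. Let $\cD$ be the stable $\infty$-category of geometric motives over $k$ [23]. It is rigid, with unit $\one$. We write $M(Y,D)$ for the cone of $M(D)\to M(Y)$. The letters $P,P',P''$ always denote Chow motives, i.e., direct factors of $M(Y)(-q)[-2q]$ with $Y$ smooth projective. Shifts of morphisms are not indicated.

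Let $\cD_{\le w}$ (resp. $\cD_{\ge w}$) be generated under extensions and direct factors by the $P[i]$ with $i\le w$ (resp. $i\ge w$). By [8, \S 6] this is a bounded weight structure. Thus the $P[i]$ generate $\cD$, we have $\Hom(\cD_{\le w},\cD_{\ge w+1})=0$, and for any $M$ and $w$ there is a distinguished triangle
$$
M_{\le w}\to M\to M_{\ge w+1}\to
\leqno(1.1.1)
$$
with outer terms in $\cD_{\le w}$ and $\cD_{\ge w+1}$. If $M\in\cD_{\ge0}$, then $M_{\le0}$ is a Chow motive. For $X$ smooth we have $M(X)\in\cD_{\le0}$, and by [24]
$$
\CH^p(X,n)=\Hom(M(X)(-p)[n-2p],\one).
\leqno(1.1.2)
$$

We recall how cycles enter (1.1.2). Let $S=X\times\bA^n$, and let $D$ be the union of the divisors $D_i=\{t_i(1-t_i)=0\}$, so that $M(S,D)=M(X)[n]$. Let $Z\subset S$ be closed, of codimension $\ge p$ in $S$ and in every face. Let $M_Z$ be the cone of $M(S\setminus Z,D\setminus Z)\to M(S,D)$. On $S$ and on each face, the motivic cohomology of $\bQ(p)$ with supports in $Z$ is the group of codimension $p$ cycles supported in $Z$, placed in degree $2p$. The Betti cohomology with supports vanishes below degree $2p$, and contains this group in degree $2p$. Hence:

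\smallskip\noindent
(1.1.3) $\Hom(M_Z,\one(p)[2p])$ is the group of codimension $p$ cycles supported in $Z$ whose intersection with each $D_i$ is zero, and the Betti realization is injective on it.

\smallskip\noindent
The natural map from this group to (1.1.2) sends a cycle to its class, and every class arises in this way for some $Z$ (cf. [7] [18] [24]). The same holds with simplices in place of cubes.

\num{1.2.~Definition.}
A {\it realization} is a pair $(\cA,R)$ with the following properties.

\smallskip\noindent
(i) $\cA$ is a neutral Tannakian category over $\bQ$. Its objects have a finite weight filtration $W$, strictly compatible with morphisms and compatible with tensor products, and pure objects are semisimple.

\smallskip\noindent
(ii) $R:\cD\to D^b\cA$ is a symmetric monoidal exact functor of $\infty$-categories lifting the Betti realization, and $H^iRP$ is pure of weight $i$ for any $P$.

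\smallskip\noindent
(iii) Every object of $\cA$ is a subquotient of some $RM$ which lies in $\cA$.

\smallskip\noindent
We put $H^i(M)=H^iRM$ and $H(M)=\bigoplus_iH^i(M)$. A morphism $f$ is {\it homologically trivial} if $H(f)=0$. We denote by $cl_n$ the map induced by $R$ on (1.1.2), and also on $\Hom(P[n],\one)$.

The category $\cN$ of Nori motives gives an example. It satisfies (i), and its pure objects are Andr\'e's motives, see [2] [13, \S 10.2]. By [14] it is the category of perverse Nori motives on the point. The functor $R$ is constructed in [22], and commutes with the six operations. Condition (iii) holds because $\cN$ is generated by Tate twists of pairs having cohomology in a single degree [13, \S 9.2].

\num{1.3.~Proposition.} {\it
Let $\cM$ be a theory of $\bQ$-mixed sheaves in the sense of {\rm [19]}, and $\cA=\cM({\rm Spec}\,k)^{\go}$. There is a realization $(\cA,R)$ with the following property. For $X$ smooth and $n\ge0$, some isomorphism $RM(X)^\vee\simeq(a_X)_*\bQ_X^{\cM}$ in $D^b\cA$ transforms $cl_n$ into the cycle map of {\rm [19, (8.2--3)]}.}

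\Pf
Here $a_X$ is the structure morphism, and the target of (0.1) is computed on the point by adjunction [19, (8.1.2)]. Condition (i) follows from [19, \S 1 and (4.5)]. For $D$ closed in $Y$ with open complement $j$, put $\Gamma(Y,D)=(a_Y)_*j_!\bQ^{\cM}$. The objects $H^i\Gamma(Y,D)$, with their pull-back, boundary and K\"unneth morphisms, lift Betti cohomology. Nori's universal property [13, Ch.~9] gives an exact tensor functor $\Phi:\cN\to\cA$. Let $R$ be the Nori realization followed by $\Phi$.

Assume $Y$ affine. By the basic lemma [13, \S 2.5], any closed filtration $D=Y_{-1}\subset Y_0\subset\cdots\subset Y$ with $\dim(Y_i\setminus D)\le i$ can be enlarged to a cellular one, for which moreover $H^l(Y_i,Y_{i-1})=0$ if $l\ne i$. The extensions by zero from the $Y\setminus Y_i$ filter $j_!\bQ^{\cM}$ in the heart of the classical $t$-structure [19, (7.12)]. Direct images between affine varieties are left derived functors [19, proof of (2.4)], so they are defined on the derived $\infty$-categories. Thus $\Gamma(Y,D)$ is a filtered complex with graded pieces $H^i(Y_i,Y_{i-1})[-i]$. By [6, 3.1.8] it is canonically isomorphic to the cellular complex formed by these objects.

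This is functorial for morphisms of filtered pairs, because a heart has no higher homotopies, and any morphism of affine pairs respects suitable cellular filtrations. The same description holds for Nori motives, and $\Phi$ carries one cellular complex to the other. We get an isomorphism
$$
RM(Y,D)^\vee\simeq\Gamma(Y,D),
\leqno(1.3.1)
$$
functorial for affine pairs and inducing the identity on Betti cohomology.

For (iii), let $V\in\cA$. By [19, (7.2)], the object $V$, placed at a point of an affine space, is a subquotient of some $H^m\pi_*j_!\bQ^{\cM}_{Y\setminus D}(r)$, where $\pi$ maps a smooth variety $Y$ to that space. We take cohomology relative to a general hyperplane $T$. On the finitely many perverse objects involved it is concentrated in degree zero [5], and it commutes with $\pi_*$ by generic base change. So $V$ is a subquotient of $H^m(Y,D\cup\pi^{-1}T)(r)$. We replace $Y$ by an affine torsor under a vector bundle (Jouanolou's device). Then $V$ is a subquotient of a Tate twist of one term of a cellular complex, and (iii) follows.

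To compare the cycle maps we may assume $X$ affine by the same device. We use the simplicial version of $(S,D)$, and the isomorphism (1.3.1) for this pair. Let $z$ be a cycle as in (1.1.3). Choose an affine torsor $U\to S\setminus Z$ under a vector bundle, and a closed embedding $U\to S\times\bA^N$ over $S$. The cohomology of $(S,D)$ with supports in $Z$ is that of the affine pair $(S\times\bA^N,U\cup(D\times\bA^N))$. Both cycle classes of $z$ come from this pair, by (1.1.3) and [19, (8.4)], and they have the same Betti class there. Since the pair has no cohomology below degree $2p$, they coincide.

\num{1.4.}
From now on we fix a realization. By the semisimplicity of pure objects (cf. [19, (6.8--9)]),
$$
\Hom(RP[m],\one)=0\quad(m<0),\qquad
RP\simeq\textstyle\bigoplus_iH^i(P)[-i].
\leqno(1.4.1)
$$
In such decompositions the realization of $f:P\to P'$ is a triangular matrix. Its components $H^i(P)[-i]\to H^j(P')[-j]$ vanish for $j>i$, and its diagonal is $H(f)$. Multiplying matrices, we obtain:

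\smallskip\noindent
(1.4.2) For a composite of $r$ homologically trivial morphisms of Chow motives, the components vanish for $j>i-r$.

\smallskip\noindent
(1.4.3) If $\pi\in\End(P)$ kills $H^i(P)$ for $i>a$, then $R\pi^r$ factors through $\tau_{\le a}RP$ as soon as $r$ is at least the number of $i>a$ with $H^i(P)\ne0$.

\num{1.5.~Definition.}
The Hodge type conjecture says that $\Hom(P,\one)\to\Hom(H^0(P),\one)$ is surjective for all $P$. By duality it is equivalent to:

\smallskip\noindent
(H) Every graded morphism $H(P)\to H(P')$ comes from a morphism $P\to P'$.

\smallskip
Let $L^s\subset\Hom(P[n],\one)$ consist of the $z$ such that $Rz$ vanishes on $(\tau_{<n+s}RP)[n]$. A {\it test triple of type} $(n,s)$ is a triple $(P,z,\pi)$ such that $z\in L^s$, and $\pi\in\End(P)$ kills $H^i(P)$ for $i\ge n+s$. By (1.4.3),
$$
cl_n(z\pi^r)=0\quad\text{for}\quad r\gg0.
\leqno(1.5.1)
$$
We consider the condition

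\smallskip\noindent
${\rm N}(n,s)$: For every test triple of type $(n,s)$, we have $z\pi^r=0$ for $r\gg0$.

\medskip\noindent
{\it Remark.} Extending $z$ and $\pi$ by zero, we need only consider $P=M(Y)(-q)[-2q]$. Then $H^i(P)$ is dual to $H^{2q-i}(Y)(q)$. So $\pi$ is required to kill $H^j(Y)$ for $j\le2q-n-s$, and (1.5.1) holds for $r\ge2q$ if $s\ge1$. The subgroup $L^1$ consists of the cycles with trivial cohomology class, and $L^2$ is the kernel of the Abel--Jacobi map
$$
L^1\CH^q(Y,n)\to\Ext^1_{\cA}(\one,H^{2q-n-1}(Y)(q)).
\leqno(1.5.2)
$$
Thus ${\rm N}(m,2)$ is the nilpotence condition of the introduction. It holds if $L^2$ is the step $F^2$ of a finite filtration $F$, stable by correspondences, such that their action on $\Gr_F^\nu$ depends only on their action on $H^{2q-m-\nu}(Y)$.

\sect{\S 2. The Representing Algebra}

\num{2.1.}
We extend $R$ to $\Ind\cD\to\Ind D^b\cA$, and the cohomology functors accordingly. They take values in $\Ind\cA$, commute with filtered colimits, and satisfy the K\"unneth formula. Let $E$ be the image of $\one$ under the right adjoint of $R$. It is a commutative algebra, and the counit $\varepsilon:RE\to\one$ is a morphism of algebras. By rigidity we have, for $K,M\in\cD$, a bijection
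$$
\Hom(RK,RM)=\Hom(K,M\otimes E),\qquad g\mapsto\tilde g,
\leqno(2.1.1)
$$
characterized by $g=(id\otimes\varepsilon)R\tilde g$. The composition on the left corresponds to the multiplication of $E$.

Let $C$ be the cone of $\one\to E$. Put $\Lambda=H(E)$ and $I=\Ker H(\varepsilon)$. Then $\Lambda=\one\oplus I$, and $I\simeq H(C)$.

\num{2.2.~Lemma.} {\it
For any $F\in D^b\cA$ there are $K\in\cD$ and a morphism $RK\to F$ which is surjective on cohomology.}

\Pf
The cocycles $Z^i$ of a complex representing $F$ give a morphism $\bigoplus Z^i[-i]\to F$ which is surjective on cohomology. So we may assume $F\in\cA$. The class of objects of $\cA$ having the required property is stable by quotients and tensor products. It contains the simple objects. In fact, by (iii) of (1.2) and the boundedness of the weight structure, a simple object is a subquotient of some $H^i(P)$, hence a direct factor of $RP[i]$.

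By (iii) again, it remains to treat a subobject $V$ of dimension $d>0$ of some $RM\in\cA$. We have $V=\det V\otimes\bigwedge^{d-1}V^\vee$. Here $\det V$ is simple, and the second factor is a quotient of $R(M^\vee)^{\otimes(d-1)}$.

\medskip\noindent
{\it Remark.} A similar use of the determinant is made by Fres\'an and Jossen [11].

\num{2.3.~Lemma.} {\it
Assume {\rm (H)}. If $\Gr^W_{i+e}I^i\ne0$, then either $e>0$, or $e=0$ and $i>0$.}

\Pf
The object $\Lambda$ is the union of the images of the $H(M)$ for morphisms $M\to E$ with $M\in\cD$. By (1.4.1) we have $\Hom(\cD_{\le-1},E)=0$, so we may assume $M\in\cD_{\ge0}$ by (1.1.1). Then $H^i(M)$ has weights $\ge i$, and $W_iH^i(M)$ is the image of $H^i(P)$ for $P=M_{\le0}$. So it is enough to show that, for $\beta:RP\to\one$ and $i\le0$, the image of $H^i(\tilde\beta)$ is contained in $\one\subset\Lambda$.

This is clear if $\beta$ comes from $\cD$. By (H) we may therefore assume $H^0(\beta)=0$, which means that $\beta$ vanishes on $\tau_{\le0}RP$. Using (H) again, choose $\pi\in\End(P)$ inducing the projector onto $\bigoplus_{i\le0}H^i(P)$. By (1.4.3) we have $\beta R\pi^r=0$ for $r\gg0$. Hence $\tilde\beta\pi^r=0$, and $H^i(\tilde\beta)=0$ for $i\le0$.

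\num{2.4.~Proposition.} {\it
Assume {\rm (H)}, and let $M\in\cD$. If $\alpha:RM\to\one$ is homologically trivial, so is $\tilde\alpha:M\to E$.}

\Pf
The morphism from the fiber of $\alpha$ to $RM$ is surjective on cohomology. By (2.2) there is $g:RK\to RM$ such that $H(g)$ is surjective and $\alpha g=0$. Put $\phi=H(\tilde\alpha)$, and let $V\subset\Lambda$ be its image, which is finite dimensional.

Take $v\in H(M)$, and write $v=H(g)y$. By (2.1.1),
$$
H(\tilde g)y=v\otimes1+\textstyle\sum_jv_j\otimes\lambda_j
\quad\text{with}\quad v_j\in H(M),\ \lambda_j\in I.
$$
The composition $K\to M\otimes E\to E\otimes E\to E$ corresponds to $\alpha g$, so it is zero. This gives $\phi(v)=-\sum_j\phi(v_j)\lambda_j$. Therefore
$$
V\subset V\cdot I,
\leqno(2.4.1)
$$
and $V$ is a graded subquotient of $V\otimes I$. Assume $V\ne0$, and take the smallest pair $(e,i)$, in the lexicographic order, such that $\Gr^W_{i+e}V^i\ne0$. By (2.3), all the pairs occurring in $V\otimes I$ are strictly greater. This is a contradiction.

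\medskip\noindent
{\it Remark.} The statement is modeled on Levin's theorem on large homomorphisms of local rings [17].

\num{2.5.~Corollary.} {\it
Assume {\rm (H)}. Then $H^i(C)=0$ for $i>0$. If $\cA=\cN$, we have also $H^0(C)=0$.}

\Pf
Let $B\in\Ind\cD$ represent Betti cohomology. Thus the linear forms $\ell$ on the vector space $H^0(M)$ correspond to the morphisms $\hat\ell:M\to B$. There is a morphism $\iota:E\to B$ such that $\iota\tilde\alpha$ corresponds to $H^0(\alpha)$. By (2.4), any morphism from an object of $\cD$ to the fiber of $\iota$ becomes homologically trivial in $E$. Since the fiber is a filtered colimit of such objects, $H(\iota)$ is injective. Now $H(B)$ is the cohomology of Ayoub's motivic Hopf algebra, and it vanishes in positive degrees by [3, Cor.~2.105]. This gives the first assertion.

The second is a form of the comparison theorem of [9], and we give the argument. A linear form $\lambda$ on $H^0(B)$ defines a natural endomorphism $\theta$ of the vector spaces $H^0(M)$ by $\ell(\theta v)=\lambda(H^0(\hat\ell)v)$. By [14], $\cN$ is the universal abelian category, with a faithful exact functor to vector spaces, through which the Betti functor $H^0$ on $\cD$ factors. Applying this to the category of vector spaces with an endomorphism, we see that $\theta$ commutes with the morphisms of $\cN$. On $\one$ it is the scalar $\lambda(1)$. For $\ell=H^0(\alpha)$ we get
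$$
\lambda(H^0(\iota\tilde\alpha)v)=\ell(\theta v)=\lambda(1)\ell(v).
$$
As $\lambda$ is arbitrary, the image of $H^0(\iota)$ is $\bQ\cdot1$. So $I^0=0$.

\sect{\S 3. Cokernel and Kernel}

\num{3.1.}
In this section we assume (H). For any $P$, the definition of $C$ gives a functorial exact sequence
$$
0\to\Coker cl_n\to\Hom(P[n],C)\to\Ker cl_{n-1}\to0.
\leqno(3.1.1)
$$
We consider the condition

\smallskip\noindent
${\rm C}(n)$: $\Hom(M,C)=0$ for all $M\in\cD_{\le n}$.

\smallskip\noindent
It is enough to check it for $M=P[m]$ with $m\le n$. In particular, ${\rm C}(-1)$ holds by (1.4.1) and the vanishing of $\Hom(P[m],\one)$ for $m<0$.

\num{3.2.~Lemma.} {\it
Assume ${\rm C}(n-1)$. Then a homologically trivial morphism $u:P[n]\to C$ can be written as $u=u'f$, where $u':P'[n]\to C$, and $f:P\to P'$ is homologically trivial.}

\Pf
Write $C[-n]$ as a filtered colimit of objects of $\cD$. Since $H(P)$ is finite dimensional, $u$ factors through a homologically trivial morphism $v:P\to M$ with $M\in\cD$. By ${\rm C}(n-1)$, the morphism $M\to C[-n]$ factors through $M_{\ge0}$. So we may assume $M\in\cD_{\ge0}$. By (1.1.1) there is a distinguished triangle
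$$
M'\to P'\buildrel a\over\to M\to\qquad\text{with}\quad M'\in\cD_{\ge0}.
$$
As $\Hom(P,M'[1])=0$, we have $v=af_0$ for some $f_0:P\to P'$.

Let $P''=M'_{\le0}$, and let $b:P''\to P'$ be the natural morphism, so that $ab=0$. The image of $H^i(P'')$ in $H^i(M')$ is $W_iH^i(M')$, and $H^i(P')$ is pure of weight $i$. So the image of $H(b)$ is $\Ker H(a)$, and it contains the image of $H(f_0)$. By semisimplicity and (H), there is $g:P\to P''$ with $H(f_0)=H(bg)$. We take $f=f_0-bg$.

\num{3.3.~Proposition.} {\it
Let $n\ge0$. If ${\rm C}(n-1)$ holds and $cl_{n-1}$ is injective for all Chow motives, then ${\rm C}(n)$ holds.}

\Pf
By (3.1.1), $\Hom(P[n],C)=\Coker cl_n$ for every $P$. Let $u$ be the class of $\alpha:RP[n]\to\one$. If $n>0$, then $\alpha$ is homologically trivial because $H^n(P)$ has weight $n$. If $n=0$, we can arrange this by (H) without changing $u$. So $u$ is homologically trivial by (2.4).

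Thus (3.2) applies to every element of these groups, and we can iterate it. For any $r$, we find that $u$ is the class of $\alpha_rR(f_r\cdots f_1)$, where $\alpha_r:RP_r[n]\to\one$ and the $f_j$ are homologically trivial morphisms of Chow motives. Take $r$ so large that $H^i(P[n])=0$ for $i\ge r$. By (1.4.2), $R(f_r\cdots f_1)$ factors through $\tau_{<0}(RP_r[n])$, on which $\alpha_r$ vanishes. So $u=0$.

\num{3.4.~Proposition.} {\it
Let $n\ge0$, and assume ${\rm C}(n)$. Let $s=2$, or let $s=1$ and $\cA=\cN$. Let $K'(P)\subset\Hom(P[n],\one)$ be a subfunctor on Chow motives which contains $z\pi^r$ for every test triple of type $(n,s)$ and $r\gg0$. Then $K'$ contains the kernel of $cl_n$.}

\Pf
Let $K$ be this kernel. By (1.5.1) we may replace $K'$ by $K'\cap K$. Define a two-sided ideal $\cJ$ of the category of Chow motives by
$$
\cJ(P,P')=K'(P\otimes P'^\vee)\quad\text{if }n=0,
\qquad\cJ=0\quad\text{if }n>0.
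$$
Both functors $H$ and $K/K'$ factor through the quotient by $\cJ$.

Let $f:P\to P'$ be homologically trivial. Let $\pi\in\End(P)$ kill $H^i(P)$ for $i>b$, and let $\pi'\in\End(P')$ kill $H^j(P')$ for $j<b$. We claim
$$
\pi'^rf\pi^r\in\cJ\quad\text{for}\quad r\gg0.
\leqno(3.4.1)
$$
In fact, with $\rho=\pi\otimes\pi'^\vee$, the triple $(P\otimes P'^\vee,f,\rho)$ is a test triple of type $(0,1)$. So $cl_0(f\rho^r)=0$ for $r\gg0$. If $n>0$, then $cl_0$ is injective by ${\rm C}(n)$, and the claim follows. If $n=0$, then $f\rho^r$ and $\rho$ form a test triple of type $(0,s)$, and we use the hypothesis on $K'$.

Taking $\pi=\pi'=f$, we see that the kernel of the surjection
$$
\End(P)/\cJ\to\textstyle\prod_i\End H^i(P)
$$
is a nil ideal. So the K\"unneth projectors lift to $\pi_i\in\End(P)$ which are, modulo $\cJ$, orthogonal idempotents with sum $id$. We choose such lifts for every $P$. By (3.4.1), for $f:P\to P'$ homologically trivial,
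$$
\pi'_jf\pi_i\in\cJ\quad\text{for}\quad j\ge i.
\leqno(3.4.2)
$$

We show by induction on $i$ that $z\pi_i\in K'(P)$ for all $P$ and all $z\in K(P)$. If $i<n+s$, then $(P,z,\pi_i)$ is a test triple of type $(n,s)$, and $z\pi_i\equiv z\pi_i^r\equiv0$ modulo $K'$.

Let $i\ge n+s$. By (3.1.1), $z$ is the image of some $u:P[n+1]\to C$. The morphism $u\pi_i$ is homologically trivial, because $H^{i-n-1}(C)=0$ by (2.5). Applying (3.2) with $n+1$ in place of $n$, we get $z\pi_i=z'f$, where $z'\in K(P')$ and $f$ is homologically trivial. By (3.4.2) and the inductive hypothesis,
$$
z\pi_i\equiv z'f\pi_i\equiv\textstyle\sum_{j<i}(z'\pi'_j)f\pi_i\equiv0
\mod K'.
$$
Summing over $i$, we obtain $z\in K'(P)$.

\sect{\S 4. Open Varieties}

\num{4.1.}
We do not assume (H) in this section. Since $M(X)(1)[1]$ is a direct factor of $M(X\times\bG_m)$, we have:

\smallskip\noindent
(4.1.1) If $cl_n$ is surjective (resp. injective) for all smooth varieties, so is $cl_m$ for $m\le n$.

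\num{4.2.~Lemma.} {\it
Let $U$ be smooth. Let $f_1,\dots,f_n$ be functions on $U$ whose zero schemes $D_i$ are smooth divisors meeting transversally, and put $D=\bigcup D_i$. Then $M(U,D)(n)[n]$ is a direct factor of the motive of the smooth variety
$$
U'=\{x_1y_1=f_1,\ \dots,\ x_ny_n=f_n\}\subset U\times\bA^{2n}.
$$}

\Pf
Let $n=1$, and consider the square
$$
\CD
D\times\bG_m @>>> D\times\bA^1\\
@VVV @VVV\\
U\times\bG_m @>>> U'
\endCD
\leqno(4.2.1)
$$
where $U\times\bG_m=\{x\ne0\}$ and $D\times\bA^1=\{y=0\}$ in $U'$. The rows are open embeddings, with complements $D$ and $\{x=0\}\simeq D\times\bA^1$. Both complements are cut out transversally by $x$. By purity and homotopy invariance, the square of motives is cocartesian.

The section $x=1$ and the projections split off the square with vertices $D,D,U,U$. The complementary square has vertices $M(D)(1)[1]$, $0$, $M(U)(1)[1]$ and $M(U',U)$. Therefore
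$$
M(U')=M(U)\oplus M(U,D)(1)[1].
\leqno(4.2.2)
$$

In general, $M(U,D)$ is the total cofiber of the cube formed by the motives of the intersections of the $D_i$. The square (4.2.1) for $f_1$ and its splitting are functorial for the inclusions among the intersections of $D_2,\dots,D_n$. So $M(U,D)(1)[1]$ is a direct factor of the motive of $\{x_1y_1=f_1\}$ relative to $\{f_2\cdots f_n=0\}$, and we proceed by induction.

\num{4.3.~Proposition.} {\it
If $cl_{n+1}$ is surjective for all smooth varieties, then $cl_n$ is injective for all smooth varieties.}

\Pf
For $n=0$ this is Jannsen's localization argument [15, \S 9]. In general, let $z\in\CH^p(X,n)$ with $cl_n(z)=0$. In the notation of (1.1), $z$ comes from some $\zeta:M_Z\to\one(p)[2p]$. Put $U=S\setminus Z$. Since $R\zeta$ vanishes on $RM(S,D)$, it is the boundary of some
$$
\beta:RM(U,D\cap U)\to\one(p)[2p-1].
$$
By (4.2) and the surjectivity of $cl_{n+1}$ on $\CH^{p+n}(U',n+1)$, we have $\beta=Rb$ for a morphism $b$ of $\cD$. By the injectivity in (1.1.3), $\zeta$ is the boundary of $b$. Hence $z=0$.

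\num{4.4.~Proposition.} {\it
If $cl_0$ is injective for all smooth varieties, then numerical and homological equivalence coincide on smooth projective varieties over $k$. In particular, the Lefschetz standard conjecture holds.}

\Pf
The last assertion follows from the first by [16]. Let $X$ be smooth, projective and connected. Suppose that $\xi\in\CH^p(X)$ is numerically trivial and has a nonzero cohomology class. The Chern classes of globally generated bundles generate the algebra $\CH^*(X)$. So $\xi=i^*c$, where $i:X\to G$ is a closed embedding into a product of Grassmannians and $c\in\CH^p(G)$.

Choose $\eta\in H_{2p}(X(\bC),\bQ)$ which pairs nontrivially with $\xi$. Then $i_*\eta$ is the class of some $\gamma\in\CH_p(G)$, and $\deg(c\cdot\gamma)\ne0$. The restriction $\gamma_U$ of $\gamma$ to $U=G\setminus X$ has trivial cohomology class. So its realization, viewed as a morphism $\one\to F$ in $D^b\cA$, factors through $\tau_{<0}F$.

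The morphism $\one\to\tau_{<0}F$ is defined in the derived category of representations of an algebraic quotient of the Tannaka group. An affine algebraic group in characteristic zero has finite cohomological dimension. So the $N$-th tensor power of this morphism vanishes for $N\gg0$. By hypothesis, $\gamma_U^{\times N}=0$ in the Chow group of $U^N$.

Thus $\gamma^{\times N}$ is rationally equivalent to a sum of cycles supported on the subvarieties $G^a\times X\times G^{N-1-a}$. The restriction of $c^{\times N}$ to each of them is numerically trivial. So $\deg(c\cdot\gamma)^N=0$, which is a contradiction.

\sect{\S 5. Cycle Maps}

\num{5.1.~Theorem.} {\it
Let $(\cA,R)$ be a realization, for example the one attached to a theory of mixed sheaves in {\rm (1.3)}. Let $s=2$, or let $s=1$ and $\cA=\cN$. For each $n\ge0$, the following are equivalent.

\smallskip\noindent
{\rm (a)} $cl_n$ is surjective for all smooth varieties.

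\smallskip\noindent
{\rm (b)} {\rm (H)} holds, and $cl_m$ is injective for all smooth projective varieties and $0\le m<n$.

\smallskip\noindent
{\rm (c)} {\rm (H)} holds, and ${\rm N}(m,s)$ holds for $0\le m<n$.

\smallskip\noindent
{\rm (d)} For $M'\in\cD_{\ge0}$, the map $\Hom(M,M')\to\Hom(RM,RM')$ is surjective if $M\in\cD_{\le n}$, and bijective if $M\in\cD_{\le n-1}$.

\smallskip\noindent
Assume these conditions, and let $X$ be smooth projective. Then the kernel of $cl_n$ on $\CH^p(X,n)$ is spanned by the cycles
$$
\Gamma(\pi^{2q}z),
\leqno(5.1.1)
$$
where $Y$ is smooth projective, $z\in L^s\CH^q(Y,n)$, $\pi$ is a self-correspondence of $Y$ of degree zero killing $H^j(Y)$ for $j\le2q-n-s$, and $\Gamma$ is a correspondence of degree $p-q$ from $Y$ to $X$.}

\Pf
Assume (a). By (4.1.1), $cl_m$ is surjective for $m\le n$. The case $m=0$ gives (H) by the decomposition in (1.4.1), and (4.3) gives the rest of (b). By (1.5.1), (b) implies (c).

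Assume (c). We prove ${\rm C}(m)$ for $m\le n$ by induction, starting from ${\rm C}(-1)$. Let $0\le m\le n$, and assume ${\rm C}(m-1)$. Then $cl_{m-1}$ is injective for Chow motives. This is trivial if $m=0$, and otherwise it follows from (3.4) with $K'=0$. So ${\rm C}(m)$ holds by (3.3). Now ${\rm C}(n)$ gives (d) for $M'=\one$ by the triangle defining $C$. The general case follows, because $M\otimes M'^\vee\in\cD_{\le w}$ for $M\in\cD_{\le w}$. Finally, (d) implies (a) by (1.1.2).

For the last assertion, the cycles (5.1.1) lie in the kernel by Remark after (1.5). The compositions of the $\pi^{2q}z$ with arbitrary morphisms of Chow motives span a subfunctor $K'$ satisfying the hypothesis of (3.4). So they span the kernel.

\num{5.2.~Corollary.} {\it
Assume that all Hodge cycles of the realization are motivated, as is the case for $\cA=\cN$. Let $n\ge0$. Then $cl_n$ is injective for all smooth varieties if and only if $cl_{n+1}$ is surjective for all smooth varieties. In this case $cl_m$ is bijective for $m\le n$.}

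\Pf
One implication is (4.3). If $cl_n$ is injective, so is $cl_m$ for $m\le n$ by (4.1.1). By (4.4) the Lefschetz standard conjecture holds, so that motivated cycles are algebraic [1]. Thus (H) holds, and we apply (5.1) with $n+1$ in place of $n$.

\num{5.3.~Corollary.} {\it
For any theory of $\bQ$-mixed sheaves, the following are equivalent.

\smallskip\noindent
{\rm (i)} The map $\CH^p(X)\to\Ext^{2p}_{D^b\cM(X)^{\go}}(\bQ_X^{\cM},\bQ_X^{\cM}(p))$ is bijective for all smooth projective $X$ and all $p$.

\smallskip\noindent
{\rm (ii)} The Hodge type conjecture and ${\rm N}(0,2)$ hold.

\smallskip\noindent
{\rm (iii)} $cl_1$ is surjective for all smooth varieties.}

\Pf
Condition (i) implies (b) of (5.1) for $n=1$, and it follows from (d).

\num{5.4.~Corollary.} {\it
Assume {\rm (H)}, and assume that the Abel--Jacobi maps {\rm (1.5.2)} of all smooth projective varieties are injective in degrees $m<n$. Let $X$ be smooth projective. Then every extension of $\one$ by $H^{2p-n-1}(X)(p)$ in $\cA$ is the Abel--Jacobi invariant of an element of $\CH^p(X,n)$, and
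$$
\Ext^\nu_{\cA}(\one,H^{2p-m-\nu}(X)(p))=0\quad\text{for}\quad\nu\ge2,\ m<n.
$$}

\Pf
The hypothesis says that $L^2=0$ in degrees $m<n$, so (c) of (5.1) holds. We then use the decomposition in (1.4.1).

\medskip\noindent
{\it Remarks.} (i) For any variety $X$, the motive with compact supports $M^c(X)$ belongs to $\cD_{\ge0}$. So (d) of (5.1) also covers the map induced by $R$ on the higher Chow groups of singular varieties.

\medskip
(ii) For $p=1$, condition (iii) of (5.3) gives the surjectivity of the map from $\Gamma(X,{\mathcal O}_X^*)\otimes\bQ$ to $\Ext^1(\bQ_X^{\cM},\bQ_X^{\cM}(1))$, which is asked about in [19, (8.14.3)]. It is thus a consequence of conjectures on ordinary Chow groups.

\medskip
(iii) In the generality of (1.2), the nilpotence condition cannot be dropped from (c), unless (H) never holds. In fact, the weight filtration on the fiber functor has a splitting compatible with tensor products. So $\Gr^W\!\circ R$, with values in the semisimple objects of $\cA$, is again a realization. It has the same Hodge cycles as $R$. Its cycle map $cl_0$ is the Betti cycle map, which is not injective, and so its $cl_1$ is not surjective by (4.3). We do not know whether (H) implies ${\rm N}(0,2)$ for Nori motives, or for mixed Hodge Modules over $\bC$.

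\end{document}
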